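\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title[Existence of $p$-adic dimensions]{A short proof of the existence of
$p$-adic dimensions in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Etingof, Harman and Ostrik that
objects of a symmetric tensor category in characteristic $p$ have symmetric
and exterior $p$-adic dimensions. It consists in computing in two ways the
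trace of a cyclic permutation matrix on the symmetric or exterior powers of
$X\oplus\dots\oplus X$. One argument covers both dimensions and all primes,
including $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an object of a symmetric tensor category $\C$, whose ground field
$\kk$ is algebraically closed and has characteristic $p>0$. For a $p$-adic
integer $t=\sum_{j\ge 0}t_jp^j$, where $0\le t_j<p$, put
$$
(1\pm z)^t:=\prod_{j\ge 0}(1\pm z^{p^j})^{t_j}\in \F_p[[z]].
$$
The substitution $z\mapsto -z$ interchanges these two series. Etingof, Harman
and Ostrik proved in \cite{EHO}, Theorem 2.3 that the categorical dimensions
of the symmetric and exterior powers of $X$ are governed by two numbers
$\Dim_\pm(X)\in\Z_p$, called the $p$-adic dimensions of $X$. Namely,
\begin{equation}\label{sym}
\sum_{n\ge 0}\dim(S^nX)z^n=(1-z)^{-\Dim_+(X)},
\end{equation}
\begin{equation}\label{ext}
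\sum_{n\ge 0}\dim(\wedge^nX)z^n=(1+z)^{\Dim_-(X)}.
\end{equation}
Their proof analyzes the traces of operators attached to double cosets of
Young subgroups, and needs additional arguments for exterior powers when
$p=2$. It is the only proof we know of; later work, such as \cite{CEO},
Subsection 10.2, quotes the result from \cite{EHO}.

The goal of this note is to derive the theorem from a single identity. Let
$h(z)$ be either $\sum_n\dim(S^nX)z^n$ or $\sum_n\dim(\wedge^nX)(-z)^n$. We
show that for every $\ell\ge 1$,
\begin{equation}\label{key}
h(z^\ell)=h(\zeta_1z)\cdots h(\zeta_\ell z),
\end{equation}
where $\zeta_1,\dots,\zeta_\ell\in\kk$ are the roots of $x^\ell-1$, listed
with multiplicity. The reason is that $GL_\ell(\kk)$ acts on
$S(X^{\oplus\ell})=(SX)^{\otimes\ell}$, and likewise on the exterior algebra.
The left hand side of \eqref{key} is the graded trace of the cyclic
permutation matrix, and the right hand side is the graded trace of its
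triangular form. A look at the lowest nonconstant term then shows that every
solution of the equations \eqref{key} with constant term $1$ is a $p$-adic
power of $1-z$.

Several ingredients are known. The idea of computing the trace of a cycle in
two ways comes from the proof that $\dim(X)\in\F_p$ (\cite{EGNO}, Exercise
9.9.9(ii); \cite{EHO}, Lemma 2.2), where it is applied to $X^{\otimes p}$.
The two preliminary lemmas below are standard. The description of the
solutions of \eqref{key} is essentially a result of Elliott \cite{El} on Witt
vectors. All of these are proved here, and no result of \cite{EHO} is
assumed. Our contribution is the direct proof of \eqref{key}, and its use to
obtain the theorem.

Section 2 contains the proof. In Section 3 we compare it with the original
one and explain the connection with Witt vectors.

\section{Existence of $p$-adic dimensions}

\subsection{Preliminaries on traces and powers}

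We use the terminology of \cite{EGNO}, and write $c$ for the symmetry of
$\C$. We need only the formal properties of the categorical trace (see
\cite{EGNO}, Section 4.7): it is linear, $\Tr(ab)=\Tr(ba)$, and the dimension
$\dim(U)=\Tr(1_U)$ satisfies $\dim(U\otimes V)=\dim(U)\dim(V)$ and
$\dim(U^*)=\dim(U)$. In particular, the trace of an endomorphism of a direct
sum is the sum of the traces of its diagonal blocks.

\begin{lemma}\label{cycle} (cf.\ \cite{EHO}, Lemma 2.1)
Let $s_\ell$ be the automorphism of $U^{\otimes\ell}$ which moves the last
factor to the front. Then $\Tr(s_\ell)=\dim(U)$.
\end{lemma}

\begin{proof}
By the rigidity axiom, the partial trace of $c_{U,U}$ over the second factor
is $1_U$ (a strand with a curl can be pulled straight). Since
$s_\ell=(s_{\ell-1}\otimes 1)\circ(1\otimes c_{U,U})$, the partial trace of
$s_\ell$ over the last factor is $s_{\ell-1}$. So
$\Tr(s_\ell)=\dots=\Tr(s_1)=\dim(U)$.
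\end{proof}

As in \cite{EHO}, the symmetric and exterior algebras of $Y\in\C$ are the
quotients $AY=\bigoplus_{n\ge 0}A^nY$ of the tensor algebra of $Y$ by the
ideal generated by a subobject $RY\subset Y\otimes Y$. We treat the two cases
together, with the following notation:
$$
\begin{array}{lll}
A=S,&\quad RY=\operatorname{Im}(c_{Y,Y}-1),&\quad \eps=1;\\[2pt]
A=\wedge,&\quad RY=\operatorname{Ker}(c_{Y,Y}-1),&\quad \eps=-1.
\end{array}
$$
These definitions apply for all $p$, including $p=2$. By naturality of $c$,
the graded algebra $AY$ depends functorially on $Y$. The dual powers are
$\mathbb S^nY:=(S^nY^*)^*$ and $\Lambda^nY:=(\wedge^nY^*)^*$.

The next lemma is the usual exponential property (see \cite{FFSS} for vector
spaces, and \cite{CEN}, Subsection 2.2 for a version for extensions in tensor
categories).

\begin{lemma}\label{expo}
(i) The multiplication $\mu$ of $AY$ satisfies $\mu\circ c=\eps^{ij}\mu$ on
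$A^iY\otimes A^jY$.

(ii) Multiplication gives an isomorphism $AY\otimes AZ\to A(Y\oplus Z)$.
\end{lemma}

\begin{proof}
(i) The object $RY$ contains the image of $c-\eps$; for $A=\wedge$ this holds
because $(c-1)(c+1)=0$. So exchanging two adjacent factors multiplies the
projection $Y^{\otimes n}\to A^nY$ by $\eps$. Moving $j$ factors past $i$
factors takes $ij$ such exchanges.

(ii) The symmetry of $(Y\oplus Z)^{\otimes 2}$ preserves the summands
$Y\otimes Y$, $Z\otimes Z$ and $(Y\otimes Z)\oplus(Z\otimes Y)$. On the last
one, in any characteristic, the image of $c-1$ is the graph of $-c_{Y,Z}$,
and its kernel is the graph of $c_{Y,Z}$. Thus
$$
R(Y\oplus Z)=RY\oplus RZ\oplus\operatorname{graph}(-\eps c_{Y,Z}).
$$
Make $AY\otimes AZ$ an algebra by using $\eps^{ij}c$ to move $A^iZ$ past
$A^jY$. Its degree one part is $Y\oplus Z$, and the three kinds of relations
above hold in it. This gives an algebra homomorphism
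$A(Y\oplus Z)\to AY\otimes AZ$. The multiplication map in the opposite
direction is an algebra homomorphism by (i). Both algebras are generated in
degree one, where both maps are the identity, so the maps are mutually
inverse.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main} (\cite{EHO}, Theorem 2.3) Let $X\in\C$.

(i) There are unique $\Dim_+(X),\Dim_-(X)\in\Z_p$ satisfying \eqref{sym} and
\eqref{ext}.

(ii) There are unique $d_+,d_-\in\Z_p$ satisfying
$$
\sum_{n\ge 0}\dim(\mathbb S^nX)z^n=(1-z)^{-d_+},\qquad
\sum_{n\ge 0}\dim(\Lambda^nX)z^n=(1+z)^{d_-}.
$$
\end{theorem}

\begin{proof}
Dual objects have the same dimension, so (ii) is (i) for $X^*$. To prove (i),
set
$$
h(z):=\sum_{n\ge 0}\dim(A^nX)(\eps z)^n\in 1+z\kk[[z]].
$$

\begin{lemma}\label{ident}
The series $h$ satisfies \eqref{key} for every $\ell\ge 1$.
\end{lemma}

\begin{proof}
Let $Y=X\otimes\kk^\ell=X_1\oplus\dots\oplus X_\ell$, where each $X_j$ is a
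copy of $X$. The group $GL_\ell(\kk)$ acts on $Y$, hence on the algebra $AY$,
and the series
$$
\chi(g):=\sum_{n\ge 0}\Tr_{A^nY}(g)(\eps z)^n
$$
depends only on the conjugacy class of $g\in GL_\ell(\kk)$. By Lemma
\ref{expo}(ii), multiplication gives a decomposition
$$
A^nY=\bigoplus_{n_1+\dots+n_\ell=n}A_\nn,\qquad
A_\nn:=A^{n_1}X_1\otimes\dots\otimes A^{n_\ell}X_\ell,
$$
where $\nn=(n_1,\dots,n_\ell)$.

{\bf Claim 1.} If $\sigma$ is the permutation matrix taking $X_j$ to
$X_{j+1}$ (indices modulo $\ell$), then $\chi(\sigma)=h(z^\ell)$.

Indeed, $\sigma$ maps $A_\nn$ to $A_{(n_\ell,n_1,\dots,n_{\ell-1})}$. So only
the summands with $\nn=(m,\dots,m)$ contribute to the trace. Such a summand
is $(A^mX)^{\otimes\ell}$. By Lemma \ref{expo}(i), $\sigma$ acts on it as
$\eps^{m^2(\ell-1)}s_\ell=\eps^{m(\ell-1)}s_\ell$, since the last factor has
to be moved past the other $\ell-1$. By Lemma \ref{cycle}, its contribution
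to $\chi(\sigma)$ is
$$
\eps^{m(\ell-1)}\dim(A^mX)(\eps z)^{m\ell}=\dim(A^mX)(\eps z^\ell)^m.
$$
Summing over $m$ gives the claim.

{\bf Claim 2.} If $g$ is upper triangular with diagonal part
$\delta=\operatorname{diag}(a_1,\dots,a_\ell)$, then
$\chi(g)=h(a_1z)\cdots h(a_\ell z)$.

This is clear for $\delta$, which acts on $A_\nn$ by the scalar
$\prod_ja_j^{n_j}$. For general $g$, give $X_j$ the weight $j$ and $A_\nn$
the weight $\sum_jjn_j$. The projection $Y^{\otimes n}\to A^nY$ preserves
weights by Lemma \ref{expo}(i), and $g^{\otimes n}-\delta^{\otimes n}$
strictly lowers them. So $g$ and $\delta$ have the same diagonal blocks on
$A^nY$, and the claim follows.

The characteristic polynomial of the matrix $\sigma$ is $x^\ell-1$. Hence
$\sigma$ is conjugate to an upper triangular matrix with diagonal entries
$\zeta_1,\dots,\zeta_\ell$, and the two claims give \eqref{key}.
\end{proof}

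\begin{lemma}\label{series}
If a series in $1+z\kk[[z]]$ satisfies \eqref{key} for every $\ell\ge 1$,
then it equals $(1-z)^t$ for a unique $t\in\Z_p$.
\end{lemma}

\begin{proof}
Such series form a group $G$ under multiplication. It contains $1-z$, because
$\prod_j(1-\zeta_jz)=1-z^\ell$, and hence it contains
$1-z^{p^j}=(1-z)^{p^j}$ for all $j\ge 0$.

Let $f=1+az^m+\cdots\in G$, where $m\ge 1$ and $a\ne 0$. We claim that
\begin{equation}\label{lead}
a\in\F_p\quad\text{and}\quad m\in\{1,p,p^2,\dots\}.
\end{equation}
Indeed, for $\ell=p$ equation \eqref{key} reads $f(z^p)=f(z)^p$, so $a=a^p$.
If $\ell$ is a prime divisor of $m$, then comparing the coefficients of $z^m$
in \eqref{key} gives $0=a\sum_j\zeta_j^m=\ell a$, so $\ell=p$.

Now, starting from any $f_0\in G$, we remove one digit at a time. Suppose
that $f_j\in G$ and $f_j\equiv 1$ modulo $z^{p^j}$. By \eqref{lead}, the
coefficient of $z^{p^j}$ in $f_j$ equals $-t_j$ for some
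$t_j\in\{0,\dots,p-1\}$. Then
$$
f_{j+1}:=f_j\cdot(1-z^{p^j})^{-t_j}\in G
$$
has no terms of degree $1,\dots,p^j$. By \eqref{lead} again,
$f_{j+1}\equiv 1$ modulo $z^{p^{j+1}}$. Thus $f_j\to 1$ in the $z$-adic
topology, and $f_0=\prod_j(1-z^{p^j})^{t_j}=(1-z)^t$ for $t=\sum_jt_jp^j$.

Finally, if the digits of $t,t'\in\Z_p$ first differ in position $j$, then
the ratio of $(1-z)^t$ and $(1-z)^{t'}$ is
$1-(t_j-t_j')z^{p^j}+\cdots\ne 1$. So $t$ is unique.
\end{proof}

By Lemmas \ref{ident} and \ref{series}, $h(z)=(1-z)^t$ for a unique
$t\in\Z_p$. For $A=S$ this is \eqref{sym}, with $\Dim_+(X)=-t$. For
$A=\wedge$, replacing $z$ by $-z$ turns it into \eqref{ext}, with
$\Dim_-(X)=t$. The theorem is proved.
\end{proof}

\begin{example}
Let $d_n=\dim(S^nX)$. The coefficients of $z^2$ and $z^4$ in \eqref{key} for
$\ell=2$, and that of $z^3$ for $\ell=3$, give
$$
d_1=2d_2-d_1^2,\qquad d_2=2d_4-2d_1d_3+d_2^2,\qquad
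d_1=3d_3-3d_1d_2+d_1^3.
$$
If $p=2$, the first relation says that $d_1\in\F_2$, and then the third gives
$d_3=d_1d_2$. If $p=3$, the third says that $d_1\in\F_3$, the first then
gives $d_2\in\{0,1\}$, and the second gives $d_4=d_1d_3$. These are the two
formulas obtained by means of double cosets in \cite{EHO}, Example 2.6.
\end{example}

\section{Relation to earlier work}

\subsection{Comparison with the original proof}

The difficulty in Theorem \ref{main} is to show that $\dim(A^nX)$ is
determined by the dimensions of the lower powers when $n$ is not a power of
$p$. In \cite{EHO}, the $n$-th power is realized as the image of a projector
on a product of two lower powers. The trace of this projector is handled by
an induction over all partitions of $n$ and all double cosets of their Young
subgroups (Lemma 2.4 there). The resulting universal polynomials are then
identified by evaluating them on vector spaces and applying Lucas' theorem
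(Lemma 2.5 there). Exterior powers are treated by passing to
${\rm Supervec}\boxtimes\C$ for $p>2$, and by reworking the double coset
argument for $p=2$.

Identity \eqref{key} replaces these steps. For a prime $\ell\ne p$ dividing
$n$, its coefficient of $z^n$ is an explicit formula for $\ell\dim(A^nX)$ in
terms of lower powers. The other input of the original proof, that dimensions
lie in $\F_p$, is the case $\ell=p$ of the same identity.

\subsection{Connection with Witt vectors}

Identify the ring $W(\kk)$ of big Witt vectors with $1+z\kk[[z]]$. Its
Frobenius (or Adams) operators are given by
$(F_\ell f)(z^\ell)=\prod_jf(\zeta_jz)$, so \eqref{key} says that
$F_\ell h=h$. For vector spaces this follows by setting $a=1$ in the
classical formula
$$
\det(1-z^\ell a^\ell)=\prod_j\det(1-\zeta_jza),
$$
which is part of the dictionary between endomorphisms and Witt vectors going
back to Almkvist \cite{Al}.

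In this language, Lemma \ref{series} says that the elements fixed by all
$F_\ell$ form the subring $\Z_p\subset W(\F_p)$. This description of $\Z_p$
is quoted from \cite{El}, Proposition 9.3 in \cite{EHO}, Subsection 3.3.
There it is used after Theorem \ref{main} has been established, and under the
assumption that the Grothendieck ring of $\C$ is a $\lambda$-ring, which can
fail. Lemma \ref{ident} shows directly that $h$ is fixed by all $F_\ell$,
with no such assumption.

\end{document}
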